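# Convergent type by type, unstable in parameters: function approximation and learning in first-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient learning in the symmetric first-price auction is known to reach the Bayes–Nash equilibrium when each type's bid is updated separately. Algorithms in use update the parameters of a bid function instead. We show that the guarantee does not survive this step. For every number of bidders and every fixed tangent kernel in a broad class, there is a smooth positive density whose equilibrium is unstable. The class contains smooth feature expansions, the slope metric and the tangent kernel of a shallow ReLU network. In the space of bids with $m$ linear pieces there is a second failure, which no metric avoids. A perturbation of the uniform density of size $O(1/m)$ moves every rest point close to truthful bidding, and a generic continuous density has this effect along a sequence of grids. For continuously differentiable densities, all rest points converge to the equilibrium. For two bidders with exactly uniform values, we prove global exponential convergence for every $m$, at a rate independent of $m$. Finally, one reweighting of the types makes the field monotone and restores global convergence for every kernel and every convex family of bids.

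**Keywords.** learning in auctions, first-price auction, function approximation, variational inequalities, instability

## 1 Introduction

Does gradient learning find the Bayes–Nash equilibrium of a first-price auction? Experiments say that it does [3], although the operator behind the dynamics is not monotone and has no Minty solution [6]. Two recent papers explain part of this.

Lubin [15] works in the piecewise-linear spaces in which an algorithm runs, and certifies convergence locally. For two bidders with uniform values, the Minty inequality holds on a ball of radius of order $m^{-5/2}$, where $m$ is the number of pieces. Bichler, Hierhager and Höhener [4] work in function space. They prove global convergence for every continuous positive density, provided each type's bid is updated on its own. They note that a parametrization couples the types, and leave that case open.

The missing piece is a global theory for parametrized learners. We show that the expected theorem is false, for two separate reasons, and give a change of the update under which it is true.

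**The object.** We study symmetric self-play, as in [4, 6] and in the single-population part of [15]. All bidders share one bid function, whose parameters follow the gradient of a single bidder's expected utility.

**The answer in one sentence.** Coupling the types can make the equilibrium repel, restricting to pieces can move every rest point far from it, and weighting each type by the slope of the bid over the density removes both effects.

**Main results.** There is one group of results for each arc.

1. *No fixed kernel is safe* (Theorem 4.1). For every $n\ge2$ and every tangent kernel that is flexible at the top value, some smooth positive density makes the equilibrium unstable.
2. *Pieces can lead to truthful bidding* (Theorem 5.1, Corollary 5.2, Proposition 5.3). For a generic continuous density, along a sequence of grids, every rest point is nearly truthful, whatever the metric. A single jump in the density already causes an error that refinement does not remove. Rest points are asymptotically correct for $C^1$ densities (Theorem 5.4). In the two-bidder uniform case the flow in the knot metric converges globally for every $m$ (Theorem 5.6).
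3. *A reweighted gradient always converges* (Theorem 6.1). Its error is controlled by the best approximation available in the family, and it can be estimated without knowing the prior.

**How to read the paper.** Sections 2 and 3 give the context and the model. Sections 4–6 state the three arcs and explain their mechanisms. Section 7 lists what remains open. All proofs are in Appendix A, and none uses a computer.

## 2 Related work

**Variational inequalities and certificates.** The formulation on uniformly increasing bids is due to Bichler et al. [6]. They prove that the equilibrium is the only solution of the variational inequality, so that a convergent gradient method must reach it. Theorem 5.1 shows that this inference fails once bids are restricted to pieces. Their journal version, as described in [15], gives a Lyapunov function for two pieces and numerical certificates for three and four. Bichler and Höhener [5] give numerical Lyapunov certificates for Bertrand competition.

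Lubin [15] computes the symmetric part of the linearized field and shows that it can be negative. He also finds that the slopes of the discretized equilibrium alternate, with amplitude $O(1/m)$ for smooth priors. Both observations are starting points here. Neither implies non-convergence, since a certificate is only a sufficient condition.

**Learning in auctions.** The strongest positive result we know for the self-play gradient is [4], which also gives a monotone grid scheme for its function-space equation. Our counterexamples in Theorems 4.1 and 5.1 and Corollary 5.2 can all be taken with continuous positive densities, so they lie inside its hypotheses on the prior. Gradient learning on distributions over discrete bids is a different dynamic, studied in [1, 8, 14].

**Function approximation and difference schemes.** Temporal-difference learning can diverge under function approximation [2], and the right weighting of states restores convergence [17]. Arcs I and III follow the same pattern for auctions. Period-two oscillations that change the weak limit of a central difference scheme are known from Goodman and Lax [9]. The proof of Theorem 5.6 is a discrete entropy argument in the spirit of Tadmor [16].

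## 3 Setting

**The auction and the field.** There are $n\ge2$ bidders with independent values on $[0,1]$. The common distribution $F$ has a measurable density with $0<f_-\le f\le f_+$. Put
$$W=F^{n-1},\qquad I(v)=\int_0^vW,\qquad \rho=fW'=(n-1)F^{n-2}f^2 .$$
The symmetric equilibrium and its slope are
$$\beta^*=v-\frac IW,\qquad \beta^{*\prime}=\frac{W'}{W}(v-\beta^*)=\frac{(n-1)fI}{F^n}. \tag{1}$$
The slope is bounded and bounded away from zero. It is continuous on $[0,1]$ when $f$ is.

Let $b$ be an increasing bid function with $b(0)=0$, and let $s=v-b$ be its *shading*. When all rivals use $b$, type $v$ has marginal utility $g(b)=W's/b'-W$. The derivative of a bidder's ex-ante utility in the direction $\psi$ is
$$\langle\Phi(b),\psi\rangle=\int_0^1 g(b)\,\psi\, f\,dv=\int_0^1\Big(\frac{\rho s}{b'}-fW\Big)\psi\,dv. \tag{2}$$
The operator of [15] is $-\Phi$.

**The kernels.** Let $b=b_0+\sum_j\theta_j\phi_j$ with $C^1$ features that vanish at $0$. Gradient ascent is $\dot\theta_j=\langle\Phi(b),\phi_j\rangle$. In terms of the slope $\sigma=b'$ it reads
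$$\dot\sigma=\Sigma\,G(\sigma),\qquad G(\sigma)(u)=\int_u^1 g(b)f\,dv, \tag{3}$$
where $\Sigma$ is the integral operator with kernel $\sum_j\phi_j'(u)\phi_j'(v)$.

More generally, a *kernel* is a positive semidefinite operator on $L^2[0,1]$ of the form
$$(\Sigma x)(u)=\omega(u)x(u)+\int_0^1\kappa(u,v)x(v)\,dv,$$
with $\omega$ and $\kappa$ continuous. For continuous $f$, equation (3) is a smooth differential equation on the positive functions in $C[0,1]$, and $\beta^{*\prime}$ is a rest point.

**The spaces.** Let $h=1/m$, $v_k=kh$ and $J_k=[v_{k-1},v_k]$. For $0<\delta<1$, the set $\mathcal B_{m,\delta}$ consists of the continuous $b$ that are linear on each $J_k$, have $b(0)=0$ and $b(1)\le1$, and have slopes $\sigma_k\ge\delta$. A piece with $\sigma_k=\delta$ is *on the floor*.

A *metric* is an inner product on the $m$-piece space, and each metric defines a projected gradient flow. The *slope metric* is $\int\psi'^2$. The *knot metric* is the trapezoidal rule for $\int\psi^2$.

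### 3.1 Two ways to fail

A *rest point* of $\mathcal B_{m,\delta}$ is a $b$ with $\langle\Phi(b),c-b\rangle\le0$ for all $c\in\mathcal B_{m,\delta}$. Rest points exist by compactness [13]. They do not depend on the metric, and every convergent run of a projected gradient flow ends at one.

Learning can therefore fail because the right rest point repels, or because all rest points are wrong. The first failure depends on the metric. The second does not.

## 4 Arc I: kernels, where the equilibrium repels

This arc asks whether some fixed parametrization is stable for every prior.

### 4.1 Flexible kernels

Define
$$\kappa_0(u,v)=\kappa(u,v)-\frac{(\Sigma\mathbf 1)(u)\,(\Sigma\mathbf 1)(v)}{\langle\Sigma\mathbf 1,\mathbf 1\rangle},$$
omitting the fraction if $\Sigma\mathbf 1=0$. Call $\Sigma$ *flexible at the top* if

- **(F1)** $\omega(1)>0$, or
- **(F2)** $\omega\equiv0$ and $\kappa_0(1,1)>0$.

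For a feature expansion, (F2) says that some parameter direction changes the top slope without changing the top bid. Polynomials of degree at least two have this property. So does the tangent kernel of a network with smooth activations, whenever it has such a direction.

The slope metric is $\Sigma=\mathrm{Id}$, which satisfies (F1). So does the infinite-width tangent kernel [11] of a network with one hidden ReLU layer and standard Gaussian weights, with its output at $0$ subtracted. Indeed, the non-smooth part of that kernel is
$$(1+uv)\Big(\tfrac12-\tfrac1{2\pi}\,|\arctan u-\arctan v|\Big),$$
and taking the mixed derivative gives $\omega\equiv1/\pi$.

### 4.2 The instability

**Theorem 4.1 (no fixed kernel is safe).** *Let $n\ge2$ and let $\Sigma$ be flexible at the top. There is a $C^\infty$ density, positive on $[0,1]$, for which the linearization of (3) at the equilibrium has an eigenvalue with positive real part. Consequently (3) has a nonconstant solution that tends to the equilibrium as $t\to-\infty$, and $\beta^*$ is unstable in both the $C^1$ norm and the uniform norm. One density serves any finite list of such kernels.*

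The failure is not a lack of expressive power. It occurs with $b_0=\beta^*$, when the family contains the equilibrium exactly.

The prior is chosen after the kernel, and its mass is concentrated near the top value. The theorem does not cover networks whose features adapt to the prior.

### What the arc proves, and how

Under typewise updates an error travels toward high values and leaves through the top. A kernel cannot move the top bid without moving its neighbours, so a heavy cluster of types at the top holds the error there at zero and closes this exit. A lighter cluster just below the top then amplifies errors. After rescaling, what remains is one explicit operator that depends only on $n$. Its unstable eigenvalues can be written down in both cases (F1) and (F2).

## 5 Arc II: pieces, where the rest points are wrong

This arc asks where the rest points of $\mathcal B_{m,\delta}$ lie. The spaces approximate $\beta^*$ uniformly to within $O(1/m)$ for every prior considered, so any larger error comes from the gradient.

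### 5.1 Rough priors

**Theorem 5.1 (resonance).** *Let $n\ge2$, let $f_0$ be a positive Lipschitz density, and let $\varepsilon>0$. There is $A=A(f_0,n,\varepsilon)$ with the following property. Suppose that $A/m\le a\le1/20$ and that the density $f$ satisfies*
$$\Big|\frac{f(v)}{f_0(v)}-1-a\cos(\pi mv)\Big|\le\frac a{20}\qquad(0\le v\le1). \tag{4}$$
*Then for $\delta\le\delta_0(f_-,f_+,n,\varepsilon)$, every rest point of $\mathcal B_{m,\delta}$ satisfies $|b(v)-v|\le\varepsilon$ for all $v$.*

Take two bidders and $f=1+(A/m)\cos(\pi mv)$. As $m$ grows, the equilibrium tends to $v/2$. Yet every convergent gradient flow, in every metric, ends within $\varepsilon$ of the truthful bid $v$.

The prior need not depend on $m$. Call a density *resonant* if it has a sequence $m_j\to\infty$ with this property: for each $\varepsilon>0$, each sufficiently small $\delta$ and all large $j$, every rest point of $\mathcal B_{m_j,\delta}$ is within $\varepsilon$ of truthful bidding.

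**Corollary 5.2 (the generic prior).** *Resonant densities form a residual subset of the continuous positive densities under the uniform norm. Some resonant density is Hölder continuous of every order $\alpha<1$.*

Histogram priors fail as well.

**Proposition 5.3 (one jump suffices).** *Let $f$ be Lipschitz on each side of $v_*\in(0,1)$, with different one-sided limits there. For each sufficiently small $\delta$ and each $\tau>0$ there is $\varepsilon>0$ such that, for all large $m$ with $\operatorname{dist}(mv_*,\mathbb Z)\ge\tau$, every rest point has $\|b-\beta^*\|_\infty\ge\varepsilon$.*

For a jump at $1/2$, this covers all large odd $m$.

### 5.2 Smooth priors

One continuous derivative removes the effect.

**Theorem 5.4 (consistency).** *Let $n\ge2$ and $f\in C^1[0,1]$. Let $L$ be the Lipschitz constant of $F/((n-1)f)$, and fix $\delta\le1/(6L+8)$. As $m\to\infty$, all rest points of $\mathcal B_{m,\delta}$ converge to $\beta^*$ uniformly. Their slopes converge locally uniformly on $(0,1]$.*

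This concerns every rest point and every $n$. By comparison, [15] constructs one locally unique solution, with much finer asymptotics, for $F\in C^5$ and $n\le3$, and under further conditions for $n=4$.

Correct rest points can still repel.

**Corollary 5.5 (the slope metric).** *Let $f$ be the density of Theorem 4.1 for $\Sigma=\mathrm{Id}$, and let $\delta$ be as in Theorem 5.4. There is $c>0$ such that, for all large $m$, the Jacobian of the slope-metric gradient at every rest point has an eigenvalue with real part at least $c$. In particular, every rest point with no piece on the floor is unstable.*

### 5.3 The uniform prior

In the textbook case the shrinking ball of [15] does not limit convergence. Define
$$\mathcal E(b)=\int_0^1\big(2b'-1-\log 2b'\big)\,dv .$$

**Theorem 5.6 (a global certificate).** *Let $n=2$, $f\equiv1$, $m\ge2$ and $\delta\le1/3$. From every starting point in $\mathcal B_{m,\delta}$, the projected gradient flow in the knot metric satisfies, for $t\ge1$,*
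$$\mathcal E(b(t))\le\Big(1+\log\frac1{2\delta}\Big)e^{-(t-1)/6},\qquad \|b(t)-\beta^*\|_\infty\le\tfrac54\sqrt{\mathcal E(b(t))}.$$
*In particular, $\beta^*$ is the only rest point.*

### What the arc proves, and how

The field depends on the slopes through their reciprocals, which are constant on each piece. A zigzag test function has mean zero on each piece, so it barely sees the slopes, but it does see the variation of the density within a piece.

When that variation alternates with the grid, one fixed direction has positive gradient at every bid that shades noticeably. No rest point can then shade. When the density is $C^1$, the variations cancel from piece to piece. For the uniform density, summation by parts turns the entropy $\mathcal E$ into a Lyapunov function.

## 6 Arc III: the repair

Both failures disappear if type $v$ is given the weight $b'(v)$ in place of $f(v)$. By (1), the resulting field is
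$$\langle\Psi(b),\psi\rangle:=\int_0^1b'\,g(b)\,\psi\,dv=-\int_0^1\big(W\,(b-\beta^*)\big)'\psi\,dv. \tag{5}$$
The integrand is the residual of the classical linear equation for $\beta^*$. It also appears as the numerator of the field in [4]. What we use is that it is monotone, with the norm
$$\|\eta\|_W^2=\int_0^1\eta^2\,dW+\eta(1)^2 .$$

Let $H^1_*=\{\eta\in H^1[0,1]:\eta(0)=0\}$. Let $\mathcal H$ be a Hilbert space continuously embedded in $H^1_*$, and let $b_0\in H^1_*$. Let $\mathcal C\subset b_0+\mathcal H$ be nonempty, closed and convex, and suppose that it is bounded or contains $\beta^*$. This includes $\mathcal B_{m,\delta}$ in any metric. It also includes every kernel $\Sigma$, by taking slopes in the range of $\Sigma^{1/2}$.

**Theorem 6.1 (convergence in every geometry).** *For every $n$ and every prior of Section 3, the field $\Psi$ has exactly one rest point $\hat b$ in $\mathcal C$, and*
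$$\|\hat b-\beta^*\|_W\le2\sqrt{1+1/f_-}\;\inf_{c\in\mathcal C}\|c'-\beta^{*\prime}\|_{L^2}.$$
*From every starting point, the projected flow of $\Psi$ in $\mathcal H$ satisfies $\|b(t)-\hat b\|_W\to0$ and*
$$\int_0^\infty\|b(t)-\hat b\|_W^2\,dt\le\|b(0)-\hat b\|_{\mathcal H}^2 .$$

For small fixed $\delta$ the infimum over $\mathcal B_{m,\delta}$ tends to zero as $m\to\infty$, because the interpolant of $\beta^*$ is feasible. This holds for resonant and discontinuous densities too.

The update needs no knowledge of the prior. If $Y$ is the highest rival value, then
$$\psi(Y)\,(Y-b(Y))-\int_Y^1\psi\,db$$
is an unbiased estimate of (5). In self-play with increasing $b$, the value $Y$ is recovered from the highest rival bid.

### What the arc proves, and how

Multiplying by the slope makes the field affine. Dropping the density makes its symmetric part positive. The theory of monotone operators then applies in every geometry at once.

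## 7 Conclusion and open problems

The convergence of typewise gradient learning does not transfer to parametrized bids. It fails for some smooth prior under every flexible fixed kernel, and for a generic continuous prior in the piecewise-linear spaces. The two-bidder uniform case is globally stable in the knot metric, but arbitrarily small perturbations of its density move every rest point on a fine enough grid. Reweighting the types gives a guarantee that depends neither on the prior nor on the geometry.

We have not settled the following.

1. *Learned features.* Can a network that adapts its features escape Theorem 4.1 for every prior?
2. *Independent parametrized learners.* Our negative results concern symmetric profiles. They do not exclude asymmetric rest points near the equilibrium.
3. *The attractors.* We do not identify the long-run behaviour after the instability. We also do not know whether Theorem 5.6 holds in the slope metric.

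## References

[1] M. Ş. Ahunbay, W. Zheng, T. Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.

[2] L. Baird. Residual algorithms: reinforcement learning with function approximation. *ICML*, 1995.

[3] M. Bichler, M. Fichtl, S. Heidekrüger, N. Kohring, P. Sutterer. Learning equilibria in symmetric auction games using artificial neural networks. *Nature Machine Intelligence* 3, 2021.

[4] M. Bichler, P. Hierhager, J.-S. Höhener. Last-iterate convergence of payoff-gradient learning in Möbius pricing games. arXiv:2611.28897, 2026.

[5] M. Bichler, J.-S. Höhener. Stability beyond Minty: numerical Lyapunov certification for equilibrium learning in Bayesian Bertrand competition. arXiv:2605.17607, 2026.

[6] M. Bichler, S. B. Lunowa, M. Oberlechner, F. R. Pieroth, B. Wohlmuth. On the convergence of learning algorithms in Bayesian auction games. arXiv:2311.15398.

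[7] H. Brezis. *Opérateurs maximaux monotones*. North-Holland, 1973.

[8] J. Bürgermeister, J. Durmann, M. Bichler, M. Ş. Ahunbay, B. Pradelski, M. Scarsini. Simultaneous gradient learning in first-price auctions. arXiv:2610.38487, 2026.

[9] J. Goodman, P. D. Lax. On dispersive difference schemes I. *Comm. Pure Appl. Math.* 41, 1988.

[10] D. Henry. *Geometric Theory of Semilinear Parabolic Equations*. Springer, 1981.

[11] A. Jacot, F. Gabriel, C. Hongler. Neural tangent kernel: convergence and generalization in neural networks. *NeurIPS*, 2018.

[12] T. Kato. *Perturbation Theory for Linear Operators*. Springer, 1966.

[13] D. Kinderlehrer, G. Stampacchia. *An Introduction to Variational Inequalities and Their Applications*. Academic Press, 1980.

[14] R. Kumar, J. Schneider, B. Sivan. Strategically-robust learning algorithms for bidding in first-price auctions. arXiv:2402.07363, 2024.

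[15] B. Lubin. Coercive at the equilibrium, monotone nowhere: exact convergence certificates for learning in first-price auctions. arXiv, November 2026.

[16] E. Tadmor. The numerical viscosity of entropy stable schemes for systems of conservation laws I. *Math. Comp.* 49, 1987.

[17] J. N. Tsitsiklis, B. Van Roy. An analysis of temporal-difference learning with function approximation. *IEEE Trans. Automat. Control* 42, 1997.

## Appendix A Proofs

### A.1 Arc I: kernels

We use three standard facts.

- **(S1)** For bounded operators $X$ and $Y$, the products $XY$ and $YX$ have the same nonzero spectrum.
- **(S2)** If $X_j\to X$ in norm, every isolated eigenvalue of $X$ is a limit of spectral values of $X_j$ [12, Ch. IV].
- **(S3)** Suppose a smooth vector field on a Banach space has, at a zero, a compact linearization with an eigenvalue of positive real part. Then some nonconstant solution tends to that zero as $t\to-\infty$. This is the strong unstable manifold theorem [10, Ch. 5]; compactness supplies the spectral gap.

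**Proof of Theorem 4.1.** Throughout, $x,y\in L^2[0,1]$ are slopes, and $\eta,\psi$ are their primitives vanishing at $0$.

*Step 0: the linearization.* Differentiating (2) at $b$ gives $-B_b$, where
$$\langle B_bx,y\rangle=\int_0^1\rho\Big(\frac{\eta}{b'}+\frac{s\,\eta'}{b'^2}\Big)\psi\,dv. \tag{6}$$
At $b=\beta^*$ write $B_F$ for this operator. By (1),
$$(n-1)\langle B_Fx,y\rangle=\int_{[0,1]}\frac{\psi}{I}\,\big(\gamma\,\eta\,dM+M\,\eta'\,dv\big),\qquad M=F^{2n-1},\quad\gamma=\frac{n-1}{2n-1}. \tag{7}$$
The linearization of (3) is $-\Sigma B_F$.

We use (7) to define $B_F$ for any nondecreasing right-continuous $F$ that is linear with positive slope near $0$. Atoms are allowed, and $F(1)$ need not equal $1$. Multiplying $F$ by a positive constant multiplies $B_F$ by a positive constant. The form is bounded by $C\|x\|\,\|\psi\|_\infty$, so $B_F$ is compact.

By (S1), it suffices to find a smooth prior for which $T_F=\Sigma^{1/2}B_F\Sigma^{1/2}$ has an eigenvalue with negative real part.

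*Step 1: the light cluster.* For small $\zeta>0$ put
$$\ell=\zeta^{\,n-3/4},\qquad F^0(v)=\zeta v+\mathbf 1_{\{v\ge1-\ell\}},\qquad I_0=I(1-\ell)=\frac{\zeta^{n-1}(1-\ell)^n}{n}.$$
As $\zeta\to0$,
$$\ell/I_0\to0,\qquad \zeta^{2n-1}/\ell^2\to0. \tag{8}$$
On $[1-\ell,1]$ we have $I/I_0=1+o(1)$ and $M=1+o(1)$. There the measure $dM$ is an atom of mass $1+o(1)$ at $1-\ell$, plus a density $O(\zeta)$. On $[0,1-\ell)$, both $I_0M/I$ and $I_0M'/I$ are $O(\zeta^{2n-1})$.

Call $x$ *pinned* if $\eta(1)=\langle x,\mathbf 1\rangle=0$. For pinned $x$ we have $\eta(v)=-\int_v^1x$. Define a rescaling $D$ and an operator $\widehat B$ on $L^2[0,1]$ by
$$(Dx)(t)=\sqrt\ell\;x(1-\ell+\ell t),\qquad (\widehat Bx)(t)=\gamma\int_0^1x-\int_0^tx .$$
Split (7) at $1-\ell$ and change variables on the upper part. For pinned $x$ and $y$ this gives
$$(n-1)I_0\langle B_{F^0}x,y\rangle=\ell\,\langle B_1Dx,Dy\rangle+\zeta^{2n-1}\langle B_2x,y\rangle, \tag{9}$$
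where $\|B_1-\widehat B\|\to0$ and $\|B_2\|=O(1)$.

*Step 2: the pinned operator is unstable.* Let $e=\Sigma^{1/2}\mathbf 1$, let $P$ be the orthogonal projection onto $e^\perp$, and let $E=\Sigma^{1/2}P$. The range of $E$ is pinned. Moreover $EE^*$ is multiplication by $\omega$ plus the integral operator with kernel $\kappa_0$. Put
$$T_1=PT_{F^0}P=E^*B_{F^0}E .$$

Let $d=1$ in case (F1) and $d=2$ in case (F2). By (9),
$$(n-1)I_0\,\ell^{-d}\,T_1=Z^*\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix}Z,\qquad Z=\begin{pmatrix}\ell^{(1-d)/2}DE\\ \theta E\end{pmatrix},$$
where $\theta^2=\zeta^{2n-1}\ell^{-d}\to0$ by (8).

The operator $DEE^*D^*$ is multiplication by $\omega(1-\ell+\ell t)$ plus the integral operator with kernel $\ell\,\kappa_0(1-\ell+\ell t,\,1-\ell+\ell t')$. Hence $ZZ^*\to\operatorname{diag}(Q,0)$ in norm, where
$$Q=\omega(1)\,\mathrm{Id}\ \text{ in case (F1)},\qquad Q=\kappa_0(1,1)\,\mathbf 1\otimes\mathbf 1\ \text{ in case (F2)}.$$
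By (S1) and (S2), every nonzero eigenvalue of the compact operator $\widehat BQ$ is a limit of eigenvalues of $(n-1)I_0\ell^{-d}T_1$. We compute one in each case.

In case (F2), $\widehat BQ$ has rank one. Its nonzero eigenvalue is
$$\kappa_0(1,1)\,\langle\widehat B\mathbf 1,\mathbf 1\rangle=\kappa_0(1,1)\,\big(\gamma-\tfrac12\big)<0 .$$

In case (F1), the function $x(t)=e^{zt}$ satisfies
$$\widehat Bx=-\frac xz+\frac{\gamma(e^z-1)+1}{z}.$$
The constant term vanishes when $e^z=-n/(n-1)$, for example at $z=\log\frac n{n-1}+i\pi$. The eigenvalue $-\omega(1)/z$ has negative real part.

Fix $\zeta$ so small that $T_1$ has an eigenvalue $\lambda_1$ with $\operatorname{Re}\lambda_1<0$.

*Step 3: the heavy cluster pins the top.* Let $F^R=F^0+R\,\mathbf 1_{\{v=1\}}$. This leaves $I$ unchanged and adds an atom to $dM$ at $1$. Therefore
$$T_{F^R}=T_{F^0}+\mu\,e\otimes e,\qquad \mu\to\infty\text{ as }R\to\infty .$$
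If $e=0$, this operator equals $T_1$.

Otherwise, take a small circle around $\lambda_1$ in the open left half-plane that avoids the spectrum of $T_1$. Write $T_{F^R}-\lambda$ in blocks along $\mathbb Ce\oplus e^\perp$. Only the scalar upper-left entry depends on $\mu$, and it tends to infinity. By the Schur complement formula,
$$(T_{F^R}-\lambda)^{-1}\to0\oplus(T_1|_{e^\perp}-\lambda)^{-1}$$
in norm, uniformly on the circle. The contour integral of the limit is nonzero. So for large $R$ the operator $T_{F^R}$ has an eigenvalue inside the circle. Fix such an $R$.

*Step 4: smoothing.* Replace each of the two jumps of $F^R$ by a smooth nondecreasing ramp of width $\tau$ that ends at the jump point. The result $F_\tau$ is smooth, with derivative at least $\zeta$.

As $\tau\to0$, the functions $M_\tau/I_\tau$ converge to $M/I$ in $L^2$, and the measures $dM_\tau/I_\tau$ converge weakly to $dM/I$. The products $\eta\psi$ with $\|x\|,\|y\|\le1$ form a relatively compact subset of $C[0,1]$. Hence $B_{F_\tau}\to B_{F^R}$ in norm. By (S2), an eigenvalue with negative real part persists for small $\tau$. Divide $F_\tau$ by $F_\tau(1)$ to obtain the prior.

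For this prior $B_F$ maps $L^2$ into $C[0,1]$ and is compact on $C[0,1]$. So the eigenfunction of $\Sigma B_F$ is continuous, and (S3) applies. The resulting solution comes arbitrarily close to $\beta^*$ in $C^1$ and later reaches a fixed positive uniform distance from it.

Each step only required its parameter to be small enough or large enough. One choice therefore serves finitely many kernels. ∎

### A.2 Arc II: pieces

Let $\varphi_k$ be the hat function at $v_k$. Write $b_k=b(v_k)$, $s_k=s(v_k)$, $w_k=1/\sigma_k$ and $\Phi_k=\langle\Phi(b),\varphi_k\rangle$. On a piece adjacent to $v_k$ we have $s/b'=(v-b_k)/b'-(v-v_k)$. Hence
$$\Phi_k=p_kw_k+q_kw_{k+1}-N_k, \tag{10}$$
where
$$p_k=\int_{J_k}\rho\,(v-b_k)\varphi_k,\qquad q_k=\int_{J_{k+1}}\rho\,(v-b_k)\varphi_k,\qquad N_k=\int_0^1\big(fW+\rho\,(v-v_k)\big)\varphi_k .$$
The $q$ term is absent for $k=m$.

At a rest point, moving a single knot gives two rules.

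- **(Down)** If piece $k$ is off the floor, then $\Phi_k\ge0$.
- **(Up)** If $k<m$ and piece $k+1$ is off the floor, or if $k=m$ and $s_m>0$, then $\Phi_k\le0$.

We also write $U=W/W'=F/((n-1)f)$, so that $\rho U=fW$.

**Lemma A.1 (no overbidding).** *For $m\ge m_0(\varepsilon,n,f_-,f_+)$, every rest point has $b(v)\le v+\varepsilon$ for all $v$.*

*Proof.* The knot values $c_k=\min(b_k,v_k+h)$ define a feasible $c$. Put $\psi=b-c$, so that $0\le\psi\le1$ and $\sum_k\psi_k\Phi_k\ge0$. Where $\psi_k>0$ we have $p_k,q_k\le0$, and so $\Phi_k\le\int(h\rho-fW)\varphi_k$. Thus
$$\int fW\psi\le h\sup\rho .$$

Suppose $b(u)>u+\varepsilon$. Then $u<1-\varepsilon$. If $h\le\varepsilon/4$, then $\psi\ge b-v-h\ge\varepsilon/4$ on $[u,u+\varepsilon/2]$. This gives $\int fW\psi\ge\frac{\varepsilon}{4n}(f_-\varepsilon/2)^n$, which is impossible for large $m$. ∎

**Lemma A.2 (the floor requires small shading).** *For $u>0$ there is $K=K(u,n,f_-,f_+)$ such that, at a rest point, every piece $J_j\subset[u,1]$ on the floor has $s_j\le h+K\delta$.*

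*Proof.* Let $k\ge j$ be the top of the block of consecutive floor pieces containing $J_j$. Then $s_k\ge s_j$, and we may assume $s_k>h$. Rule (Up) gives $\Phi_k\le0$. In (10) we have $q_k\ge0$ and $w_k=1/\delta$, while
$$p_k\ge\tfrac h2(s_k-h)\inf_{[u,1]}\rho,\qquad N_k\le h(f_++\sup\rho).$$
The bound follows. ∎

**Proof of Theorem 5.1.** Since $m\ge20A$, we may assume that $m$ is large. Lemma A.1 then gives $b\le v+\varepsilon$.

Suppose that $s(u)>\varepsilon$ for some $u$. Then $u>\varepsilon$. Since $s'\le1$, we have $s\ge\varepsilon/2$ on $[u-\varepsilon/2,u]$. Choose a window $[v_i,v_l]$ inside this interval, of length at least $\varepsilon/4$. For small $\delta$, Lemma A.2 shows that no piece of the window is on the floor. So $\langle\Phi(b),\psi\rangle=0$ for every piecewise-linear $\psi$ supported in the window and vanishing at its ends. We construct such a $\psi$ with positive pairing. Constants below depend only on $f_0$, $n$ and $\varepsilon$.

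Let $\chi$ be the tent of height $1$ on the window. Let $\Theta$ be the piecewise-linear zigzag with $\Theta(v_k)=(-1)^k$. Put
$$\psi^0=\sum_{i<k<l}\chi(v_k)\big((-1)^k-\tfrac35a\big)\varphi_k,\qquad \psi^1=\sum_{i<k<l}\varphi_k .$$

Write $r=f/f_0$. By (4),
$$|r-1-a\cos\pi mv|\le\frac a{20},\qquad |r^2-1-2a\cos\pi mv|\le\frac a5 .$$
On each piece, $\Theta$ and $\cos\pi mv$ have mean $0$, their product has mean $4/\pi^2$, and $|\Theta-\frac35a|$ has mean at most $1$. Therefore, on each piece,
$$\begin{aligned}
\operatorname{mean}\big[r^2(\Theta-\tfrac35a)\big]&\ge\big(\tfrac8{\pi^2}-\tfrac35-\tfrac15\big)a\ge0,\\
\operatorname{mean}\big[r\,(\Theta-\tfrac35a)\big]&\le\big(\tfrac4{\pi^2}-\tfrac35+\tfrac1{20}\big)a\le-\tfrac a7 .
\end{aligned}\tag{11}$$

Consider a piece $J_j$ of the window, with midpoint $\bar v$. The functions $F$, $f_0$ and $\chi$ are Lipschitz, so on this piece
$$\begin{aligned}
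\psi^0&=\chi(\bar v)(\Theta-\tfrac35a)+O(h),&\quad \rho&=\big((n-1)F^{n-2}f_0^2\big)(\bar v)\,r^2+O(h),\\
fW&=(f_0W)(\bar v)\,r+O(h),&\quad s\,w_j&=s(\bar v)\,w_j+O\big(h(1+w_j)\big).
\end{aligned}$$
Since $s(\bar v)>0$, the bounds (11) give
$$\frac1h\int_{J_j}(\rho sw_j-fW)\,\psi^0\ge\frac a7\,(f_0W\chi)(\bar v)-K_1h(1+w_j).$$

The function $\psi^1$ lies in $[0,1]$ and has mean at least $1/2$ on the piece. Hence, for some $c_0>0$,
$$\frac1h\int_{J_j}(\rho sw_j-fW)\,\psi^1\ge c_0w_j-f_+ .$$
Take $\psi=\psi^0+(K_1/c_0)\,h\,\psi^1$. The terms in $w_j$ cancel, and summing over the window gives
$$\langle\Phi(b),\psi\rangle\ge c_1a-K_2h$$
with $c_1>0$. This is positive when $A>K_2/c_1$, a contradiction. ∎

**Proof of Corollary 5.2.** Let $O_j$ be the set of continuous positive densities that satisfy (4) strictly for some positive Lipschitz density $f_0$, some $m\ge j$ and some $a\le1/20$ with
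$$am\ge\max_{i\le j}A(f_0,n,1/i).$$
This set is open. It is dense: normalize $f_0(1+m^{-1/2}\cos\pi mv)$ and let $m\to\infty$, noting that the normalizing constant is $1+O(m^{-3/2})$. By Theorem 5.1, every density in $\bigcap_jO_j$ is resonant.

For the Hölder example, put $f_0=1$ and
$$f_j=f_{j-1}\,(1+a_j\cos\pi m_jv),\qquad a_j=\frac{\log m_j}{m_j}.$$
Choose the $m_j$ successively, so large that

- $m_j>2\sum_{i<j}m_i$;
- $a_1\le1/20$ and $a_j\le a_{j-1}/100$;
- $\log m_j\ge A(f_{j-1},n,1/i)$ for all $i\le j$.

Each $f_j$ integrates to $1$, by orthogonality of cosines. The uniform limit $f$ satisfies (4) with $(f_{j-1},m_j,a_j)$ for every $j$, so it is resonant. Finally $\sum_ja_jm_j^\alpha<\infty$ for each $\alpha<1$, so $\log f$ is Hölder of order $\alpha$. ∎

**Proof of Proposition 5.3.** Suppose not. Then there are rest points converging uniformly to $\beta^*$ along grids on which the fractional part of $mv_*$ tends to some $t_*\in(0,1)$.

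Near $v_*$ the shading is bounded below. For small $\delta$, Lemma A.2 shows that no piece there is on the floor, so $\Phi_k=0$. If both pieces at knot $k$ lie on one side of $v_*$, then (10) gives
$$w_k+w_{k+1}=2u_k+O(h),\qquad u_k=U(v_k)/s_k .$$
Subtracting consecutive equations gives $w_{k+2}-w_k=2(u_{k+1}-u_k)+O(h)$.

Pass to a subsequence along which the reciprocal slopes converge on the piece containing $v_*$ and on the two pieces on either side of it. Let $w'$ and $w''$ be the two limits on the right. Then
$$w'+w''=2/\beta^{*\prime}(v_*+).$$

Consider a window of length $\ell$ to the right of $v_*$. Since $b$ is increasing and converges to a Lipschitz function, the total variation of $u_k$ on the window is $O(\ell)+o(1)$. So the $w_k$ alternate between $w'$ and $w''$ up to that error. The mean slope on the window converges to that of $\beta^*$. Hence
$$\frac12\Big(\frac1{w'+C\ell}+\frac1{w''+C\ell}\Big)\le\beta^{*\prime}(v_*+)+O(\ell).$$
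Let $\ell\to0$. Strict convexity of $1/w$ forces $w'=w''=1/\beta^{*\prime}(v_*+)$. The same argument applies on the left.

It follows that $\rho s/b'-fW$ tends to zero on both neighbours of the piece containing $v_*$. On that piece, rescaled to $[0,1]$, it tends to a step function $X$ with its step at $t_*$. The equations at the two end knots give
$$\int_0^1X(t)\,t\,dt=\int_0^1X(t)(1-t)\,dt=0,$$
so both values of $X$ vanish. The limiting reciprocal slope of the piece then equals both $1/\beta^{*\prime}(v_*-)$ and $1/\beta^{*\prime}(v_*+)$. These differ by (1), a contradiction. ∎

**Proof of Theorem 5.4.** Fix $u_*\in(0,1)$. Error terms are uniform over rest points and over knots in $[u_*/4,1]$. We have $|s|\le1$ and $w_k\le1/\delta$. Subscripts denote values at knots. Taylor expansion of (10) gives
$$\frac{2\Phi_k}{h\rho_k}=s_k(w_k+w_{k+1})-2U_k+\frac h3\Big(1+\frac{s_k\rho_k'}{\rho_k}\Big)(w_{k+1}-w_k)+o(h)\quad(k<m), \tag{12}$$
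$$\frac{2\Phi_m}{h\rho_m}=s_mw_m-U_m+O(h). \tag{13}$$

*Step 1: for large $m$, $s_k>\frac32\delta U_k$ at every knot in $[u_*,1]$.* Suppose $s_k\le\frac32\delta U_k$ at a knot in $[u_*/4,1]$. We claim that $\sigma_k\le4\delta$.

This is clear if piece $k$ is on the floor. Otherwise $\Phi_k\ge0$. For $k<m$ we have $s_kw_{k+1}\le\frac32U_k$, so (12) gives $s_kw_k\ge\frac12U_k-O(h)\ge\frac38U_k$. For $k=m$, (13) gives the same bound. Hence $w_k\ge1/(4\delta)$.

Since $\frac32\delta L\le1-4\delta$, it follows that
$$s_{k-1}\le s_k-h(1-4\delta)\le\tfrac32\delta U_{k-1},$$
and the argument repeats at the next knot down. Start from a knot $u\ge u_*$, use $U(u)\le Lu$, and descend to $u/2$. There the shading is at most
$$\tfrac32\delta Lu-(1-4\delta)\tfrac u2+O(h)\le-\tfrac u4+O(h).$$
This contradicts Lemma A.1.

*Step 2: the slopes do not oscillate.* On $[u_*,1]$ put $u_k=U_k/s_k$ and $c=\min_{[u_*,1]}U$. By Step 1, $c\le u_k<2/(3\delta)$. Define
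$$y_k=w_k-\tfrac12(u_{k-1}+u_k).$$
Rule (Up) and (13) give $w_m\le u_m+O(h)<1/\delta$. So piece $m$ is off the floor, $\Phi_m=0$, and $y_m=O(h)$.

Suppose inductively that piece $k+1$ is off the floor and that $|y_{k+1}|\le c/8$. Then $\sigma_{k+1}$ is bounded, so $u_{k+1}-u_k=O(h)$ and $|w_{k+1}-u_k|\le c/4$. Rule (Up) and (12) give
$$w_k\le\tfrac54u_k+O(h)<1/\delta .$$
So piece $k$ is off the floor and $\Phi_k=0$. Then (12) gives $w_k\ge c/2$, and $\sigma_k$ is bounded too. Consequently
$$w_{k+1}-w_k=y_{k+1}-y_k+O(h).$$
Because $U\in C^1$ and $s_{k+1}-2s_k+s_{k-1}=-h(\sigma_{k+1}-\sigma_k)$, we also have
$$u_{k+1}-2u_k+u_{k-1}=O\big(h\,|w_{k+1}-w_k|\big)+o(h).$$
Substituting into (12) yields
$$|y_k+y_{k+1}|\le Ch\big(|y_k|+|y_{k+1}|\big)+o(h).$$
The discrete Gronwall inequality gives $y_k=o(1)$ uniformly, which closes the induction.

*Step 3: the limit.* Step 2 says that $b'=s/U+o(1)$ uniformly on the pieces in $[u_*,1]$. There
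$$\big(W(b-\beta^*)\big)'=W\,(b'-s/U)=o(1).$$
Since $|b-\beta^*|\le1$, we get $\limsup\|W(b-\beta^*)\|_\infty\le W(u_*)$. As $u_*$ is arbitrary, $b\to\beta^*$ locally uniformly on $(0,1]$. By monotonicity the convergence is uniform on $[0,1]$. The slopes then converge by Step 2 and (1). ∎

**Proof of Corollary 5.5.** Let $\Pi_m$ be the $L^2$ projection onto functions that are constant on each piece. In slope coordinates the Jacobian at $b$ is $-\Pi_mB_b\Pi_m$, with $B_b$ as in (6).

By Theorem 5.4 and the bound $1/b'\le1/\delta$, the coefficients in (6) converge in $L^2$ along any sequence of rest points. So $B_b\to B_F$ in norm. Since $\Pi_m\to\mathrm{Id}$ strongly and $B_F$ is compact, $\Pi_mB_b\Pi_m\to B_F$ in norm. Apply (S2). ∎

**Proof of Theorem 5.6.** Measure values and bids in units of $h$, so that $v_k=k$. This does not change the time scale. Put $z_k=w_k-2$ and $\eta_k=b_k-k/2$. Formula (10) becomes
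$$\begin{aligned}
\Phi_k&=\Big(\frac{s_k}2-\frac16\Big)w_k+\Big(\frac{s_k}2+\frac16\Big)w_{k+1}-k=\frac{s_k}2(z_k+z_{k+1})+\frac{z_{k+1}-z_k}6-2\eta_k,\\
2\Phi_m&=\Big(s_m-\frac13\Big)w_m+\frac23-m=\Big(s_m-\frac13\Big)z_m-2\eta_m .
\end{aligned}$$
For almost every time, the projected flow satisfies
$$\dot b_k=\Phi_k+\lambda_k-\lambda_{k+1}\quad(k<m),\qquad \tfrac12\dot b_m=\Phi_m+\lambda_m-\mu .$$
Here $\lambda_k\ge0$ vanishes off the floor, and $\mu\ge0$ vanishes unless $s_m=0$.

*Step 1: $s_m\ge1/3$ for $t\ge1$.* Consider a time at which $s_m\le1/3$. Let $k$ be the last piece off the floor. It exists because $b_m\ge m-\frac13>\delta m$. At almost every such time, $\dot b_k=\dots=\dot b_m$. Summing the equations from $k$ to $m$ gives
$$\big(m-k+\tfrac12\big)\dot b_m\le\sum_{i\ge k}\Phi_i .$$
For $k\le i<m$ we have $s_i\le\frac13-(1-\delta)\le-\frac13$, so $\Phi_i\le-1$. Also $\Phi_m\le-\frac16$. Hence $\dot s_m\ge\frac13$. Since $s_m\ge0$ initially, the claim follows. In particular, $\mu=0$ for $t\ge1$.

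*Step 2: the entropy inequality.* We have
$$m\dot{\mathcal E}=-\sum_{k\le m}z_k\dot\sigma_k=\sum_{k<m}(z_{k+1}-z_k)\,\dot b_k-z_m\dot b_m .$$
The coefficient of $\lambda_j$ in this expression is $z_2-z_1$ for $j=1$, is $z_{j+1}-2z_j+z_{j-1}$ for $1<j<m$, and is $z_{m-1}-3z_m$ for $j=m$. On the floor $z_j$ takes its largest possible value, which is positive. So the multipliers contribute at most zero.

For the field, sum by parts, using
$$s_k-s_{k-1}=1-\sigma_k,\qquad 2(\eta_k-\eta_{k-1})=-\sigma_kz_k .$$
The terms in $\eta_mz_m$ cancel, and we obtain
$$m\dot{\mathcal E}\le-\sum_{k\le m}\frac{1+\sigma_k}2z_k^2+\frac16\sum_{k<m}(z_{k+1}-z_k)^2+\Big(\frac13-\frac{s_m}2\Big)z_m^2. \tag{14}$$
By Step 1, the last term is at most $z_m^2/6$.

*Step 3: a two-piece inequality.* For any two positive slopes,
$$\frac{1+\sigma_1}2z_1^2+\frac{1+\sigma_2}2z_2^2-\frac13(z_1-z_2)^2\ge\frac1{12}\big(\sigma_1z_1^2+\sigma_2z_2^2\big). \tag{15}$$
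To see this, put $d=z_1+z_2$ and $S=|z_1-z_2|$. Then $S<w_1+w_2=d+4$. Cauchy–Schwarz gives $\sigma_1z_1^2+\sigma_2z_2^2\ge S^2/(d+4)$. Six times the difference of the two sides of (15) is therefore at least
$$\frac32d^2-\frac{S^2}2\cdot\frac{d-1}{d+4}.$$
This is nonnegative for $d\le1$. For $d>1$ it exceeds $\frac12(2d^2-3d+4)$, which is positive.

*Step 4: the rate.* Apply half of (15) to each pair of adjacent pieces. This leaves $\frac14(1+\sigma_k)z_k^2$ unused at $k=1$ and at $k=m$. The amount left at $k=m$ absorbs the last term of (14). Hence
$$m\dot{\mathcal E}\le-\frac1{12}\sum_k\sigma_kz_k^2 .$$
With $x=2\sigma_k$ we have $x-1-\log x\le(x-1)^2/x=\sigma_kz_k^2/2$. So $\dot{\mathcal E}\le-\mathcal E/6$ for $t\ge1$. On all of $\mathcal B_{m,\delta}$ we have $\mathcal E\le1+\log\frac1{2\delta}$, which gives the first bound.

For the second, return to the original units. Use $x-1-\log x\ge(\sqrt x-1)^2$ and $\int2b'\le2$. Cauchy–Schwarz gives
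$$\|b-\beta^*\|_\infty\le\int_0^1|b'-\tfrac12|\le\frac{1+\sqrt2}2\sqrt{\mathcal E}. \qquad ∎$$

### A.3 Arc III: the repair

**Proof of Theorem 6.1.** Integration by parts gives $\int\eta\,(W\eta)'=\frac12\|\eta\|_W^2$. By (5),
$$\langle\Psi(b)-\Psi(c),\,b-c\rangle=-\tfrac12\|b-c\|_W^2. \tag{16}$$
So $-\Psi$ is a continuous, affine, strictly monotone operator. If $\mathcal C$ is bounded, a rest point exists by the existence theorem for monotone variational inequalities [13]. If $\beta^*\in\mathcal C$, then $\beta^*$ is one. Uniqueness follows from (16).

Let $c\in\mathcal C$, and put $\eta=\hat b-\beta^*$ and $\xi=c-\beta^*$. Since $\langle\Psi(\hat b),c-\hat b\rangle\le0$,
$$\tfrac12\|\eta\|_W^2=-\langle\Psi(\hat b),\eta\rangle\le-\langle\Psi(\hat b),\xi\rangle=\eta(1)\xi(1)-\int_0^1W\eta\,\xi' .$$
By Cauchy–Schwarz, the right side is at most
$$\|\eta\|_W\Big(\xi(1)^2+\int_0^1\frac{W^2}{W'}\,\xi'^2\Big)^{1/2}.$$
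Now $W^2/W'\le1/f_-$ and $|\xi(1)|\le\|\xi'\|_{L^2}$. This gives the error bound.

The projected flow is generated by a maximal monotone operator. It therefore exists for all $t\ge0$ and is Lipschitz in $t$ [7]. Along it,
$$\frac d{dt}\,\tfrac12\|b-\hat b\|_{\mathcal H}^2\le\langle\Psi(b),b-\hat b\rangle\le\langle\Psi(b)-\Psi(\hat b),b-\hat b\rangle=-\tfrac12\|b-\hat b\|_W^2 .$$
Integrating gives the stated integral bound. The function $t\mapsto\|b(t)-\hat b\|_W$ is Lipschitz and square integrable, so it tends to zero. ∎
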